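\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Endomorphisms and homomorphisms of Artin groups of type $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the endomorphisms of the Artin group $A[B_n]$ for every $n\ge2$. The cases $n=2,3,4$ were open, and each contains new infinite families. For $n\ge5$ we classify the homomorphisms $A[B_n]\to A[B_m]$ for all $m<2n$. For $n\ge7$ we determine the irreducible homomorphisms with non-abelian image from $A[B_n]$ to any braid group and to any $A[B_m]$.

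\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36, secondary: 57K20.

\smallskip\noindent
{\bf Keywords\ \ } Artin groups of type $B_n$, braid groups, endomorphisms, irreducible homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a finite set $S$, and a number $m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$ for each pair of distinct elements of $S$. These data are recorded in a \emph{Coxeter graph} $\Gamma$ on $S$, which has an edge labeled $m_{s,t}$ whenever $m_{s,t}\ne2$. The \emph{Artin group} $A[\Gamma]$ is generated by $S$, with one relation $sts\cdots=tst\cdots$, of length $m_{s,t}$ on each side, for every finite $m_{s,t}$. The graph $A_n$ is a path on $n$ vertices with all labels $3$, and $A[A_n]$ is the braid group $\Br_{n+1}$. Changing the last label to $4$ gives the graph $B_n$.

Homomorphisms between braid groups are now well studied. Dyer and Grossman~\cite{DG} found the automorphisms, and the endomorphisms are known from work of Castel~\cite{Cas}, Chen, Kordek and Margalit~\cite{CKM}, Orevkov~\cite{Ore}, and Huxford and Schillewaert~\cite{HS}. For $n\ge5$, the homomorphisms $\Br_n\to\Br_N$ with $N\le2n$ are classified in~\cite{CKM}, and De Pool, Huxford, Minahan and Schillewaert~\cite{DHMS} recently classified the irreducible ones for all $N$.

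In type $B_n$, Charney and Crisp~\cite{CC} computed the automorphism group and Bell and Margalit~\cite{BM} described the injective endomorphisms. Paris and Soroko~\cite{PS2}, building on~\cite{PS1}, classified all endomorphisms for $n\ge5$ and listed $n=2,3,4$ as open.

We extend their theorem in three directions.
\begin{itemize}
\item We remove the hypothesis on $n$ (Theorem~\ref{thmA}). Their list is incomplete for each $n\le4$, and we give the missing families.
\item For $n\ge5$ we allow any target $A[B_m]$ with $m<2n$ (Theorem~\ref{thmB}). New homomorphisms appear at $m=2n$.
\item For $n\ge7$ we allow targets of any rank, provided the homomorphism is irreducible (Theorem~\ref{thmC}). In contrast with type $A$, such homomorphisms exist for infinitely many ranks. All those with non-abelian image come from the coverings $z\mapsto z^k$.
\end{itemize}
The main tool is the canonical reduction system. Theorem~\ref{thmC} and its corollary rely on the preprint~\cite{DHMS}; the other results do not.

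Section~\ref{sec2} states the results and Section~\ref{sec3} collects the facts we quote. Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6} contain the proofs. We close with remarks in Section~\ref{sec7} and open questions in Section~\ref{sec8}.

\section{Definitions and statements}\label{sec2}

\subsection{Key definitions}
We view $\Br_N$ as the mapping class group of a disk $\D$ with punctures $p_0,\dots,p_{N-1}$. An \emph{arc} is embedded, joins two distinct punctures and meets no other. A \emph{circle} is embedded and encloses at least $2$ and at most $N-1$ punctures. Both are taken up to isotopy. We write $T_c$ for the Dehn twist about a circle $c$, $H_e$ for the half-twist about an arc $e$, and $\hat e$ for the boundary of a regular neighborhood of $e$. A \emph{chain} is a sequence of arcs in which consecutive arcs meet exactly in a common endpoint and the other pairs are disjoint. The standard generators are $s_i=H_{a_i}$, where $a_1,\dots,a_{N-1}$ is a chain and $a_i$ joins $p_{i-1}$ to $p_i$.

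The group $A[B_n]$ is the stabilizer of $p_n$ in $\Br_{n+1}$, with standard generators $r_i=s_i$ for $i<n$ and $r_n=s_n^2$. Put
\[
\rho=r_1r_2\cdots r_n,\qquad \Delta_B=\rho^n,\qquad t_i=\rho^{i-1}r_1\rho^{1-i}\quad(i\in\Z/n).
\]
Then $\Delta_B$ is the boundary twist, it generates the center, and $t_i=r_i$ for $1\le i\le n-1$. For $n\ge3$ the group is presented on the $t_i$ and $\rho$ by the following relations: $\rho t_i\rho^{-1}=t_{i+1}$, the braid relation between $t_i$ and $t_{i+1}$, and commutation of the other pairs $t_i,t_j$. See~\cite{KP} and \cite[Section~2]{PS2}.

For $3\le l\le n$ we identify $\Br_l$ with $\langle r_1,\dots,r_{l-1}\rangle$. Let $\Delta_l$ be its Garside element and $d_l$ the circle around $a_1\cup\dots\cup a_{l-1}$, so that $\Delta_l^2=T_{d_l}$. Let $Z_l$ be the centralizer of $\Br_l$ in $A[B_n]$. We need two cases (see Proposition~\ref{stab}):
\[
Z_n=\langle\Delta_n^2,\Delta_B\rangle\simeq\Z^2,\qquad
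Z_3=\langle\Delta_3^2\rangle\times\langle\Delta_4^2,r_4\rangle\times\langle\Delta_B\rangle\simeq\Z\times F_2\times\Z\quad\text{if }n=4 .
\]

Set $\gamma_3=s_1s_2$ and $\gamma_4=s_1^2s_2s_3$, so that $\gamma_l^3=\Delta_l^2$. Recall that $\Br_3=\langle\Delta_3,\gamma_3\mid\Delta_3^2=\gamma_3^3\rangle$. Thus for $l\in\{3,4\}$, $\eps\in\{\pm1\}$ and $g\in\Br_l$ there is a homomorphism
\[
\theta_{l,\eps,g}\colon\Br_3\to\Br_l,\qquad \Delta_3\mapsto\Delta_l^\eps,\qquad \gamma_3\mapsto g\gamma_l^\eps g^{-1}.
\]
These maps appear in \cite[Propositions 1.8 and 1.9]{Ore} and in~\cite{HS}.

A \emph{polygon} is a cyclically indexed family $\Pi=(e_j)$ of at least three arcs which, traversed in order, form a Jordan curve. Let $U$ be a thin annular neighborhood of this curve. Let $\varrho_\Pi$ be the braid supported in $U$ that slides each vertex to the next one, so that $\varrho_\Pi(e_j)=e_{j+1}$. Let $C(\Pi)$ be the group of braids supported outside $U$. It commutes with $\varrho_\Pi$, and by the Alexander method it consists of the braids fixing every $e_j$. For example, $t_0,\dots,t_{n-1}$ are the half-twists about the sides of a polygon enclosing $p_n$, which we call the \emph{standard polygon}.

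Let $n\ge3$ and let $\Pi$ have $kn$ sides. Choose $\eps\in\{\pm1\}$ and commuting elements $u,v\in\langle\varrho_\Pi^n\rangle\, C(\Pi)$. The presentation above shows that
\begin{equation}\label{poly}
t_i\longmapsto\Bigl(\prod_{j\equiv i\ (\mathrm{mod}\ n)}H_{e_j}\Bigr)^{\eps}u,\qquad \rho\longmapsto\varrho_\Pi\,v
\end{equation}
defines a homomorphism $A[B_n]\to\Br_N$. We call it \emph{polygonal of degree $k$}. When $k=1$ we have $\varrho_\Pi^n\in C(\Pi)$, so $u,v\in C(\Pi)$. The images of the elements $t_it_{i+1}^{-1}$ together move all the vertices. Hence, for $N=m+1$, the map \eqref{poly} takes values in $A[B_m]$ exactly when $p_m$ is not a vertex and is fixed by $u$ and $v$.

A \emph{multicurve} is a set of pairwise disjoint circles. A homomorphism to $\Br_N$ or to $A[B_m]$ is \emph{irreducible} if its image preserves no non-empty multicurve. Two homomorphisms are \emph{conjugate} if they differ by an inner automorphism of the target.

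\subsection{Results on endomorphisms of $A[B_n]$}

\begin{thm}\label{thmA}
Let $n\ge2$. Every endomorphism $\varphi$ of $A[B_n]$ is conjugate to one of the following, where $\eps,\eta\in\{\pm1\}$ and $p,q\in\Z$. Conversely, each of these formulas defines an endomorphism.
\begin{enumerate}
\item $\varphi(r_1)=\dots=\varphi(r_{n-1})=g$ and $\varphi(r_n)=h$, where $gh=hg$.
\item $(n\ge3)$ $\varphi(t_i)=t_{\eta i}^\eps\,\Delta_B^p$ for $i\in\Z/n$, and $\varphi(\rho)=\rho^\eta\Delta_B^q$.
\item $(n\ge3)$ $\varphi(t_i)=t_i^\eps u$ for $1\le i\le n-1$, and $\varphi(\rho)=t_1^\eta t_2^\eta\cdots t_{n-1}^\eta\,v$, where $u,v\in Z_n$.
\item $(n=2)$ $\varphi(\rho)=\rho\,\Delta_B^q$, and $\varphi(r_1)$ is arbitrary.
\item $(n=3)$ With $\theta=\theta_{3,\eps,g}$, $\nu\in\{0,2\}$ and $u,v\in Z_3$,
\[
\varphi(r_1)=\theta(s_1)u,\qquad\varphi(r_2)=\theta(s_2)u,\qquad\varphi(r_3)=\theta(s_1)^\nu v .
\]
\item $(n=4)$ With $l\in\{3,4\}$, $\theta=\theta_{l,\eps,g}$ and commuting elements $u,v\in Z_l$,
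\[
\varphi(r_1)=\varphi(r_3)=\theta(s_1)u,\qquad\varphi(r_2)=\theta(s_2)u,\qquad\varphi(r_4)=v .
\]
\end{enumerate}
\end{thm}

Types (1)--(3) are those of \cite[Theorem~2.1]{PS2}, so the new content is the case $n\le4$. For $n=3$, type (3) is contained in type (5). The next statement shows that the parameter $g$ cannot be removed.

\begin{prop}\label{unique}
If two endomorphisms of type (5) or (6) are conjugate, then they have the same $l$, the same $\eps$, and the same double coset $Z_{\Br_l}(\Delta_l)\,g\,\langle\gamma_l\rangle$. For each $l$ there are infinitely many such double cosets.
\end{prop}

\subsection{Results on homomorphisms between different ranks}

\begin{thm}\label{thmB}
Let $n\ge5$, and let $G$ be $\Br_N$ with $N<2n$, or $A[B_m]$ with $m<2n$. Every homomorphism $A[B_n]\to G$ either has abelian image or is polygonal of degree $1$.
\end{thm}

\begin{thm}\label{thmC}
Let $n\ge7$ and $N\ge3$. A homomorphism $A[B_n]\to\Br_N$ is irreducible with non-abelian image if and only if it is polygonal, for a polygon with no puncture outside it and at most one puncture inside it. In particular, such a homomorphism exists if and only if $N\equiv0$ or $1\pmod n$.
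\end{thm}

In the next statement, primes denote elements of the target.

\begin{corl}\label{corC}
Let $n\ge7$, and let $\varphi\colon A[B_n]\to A[B_m]$ be irreducible with non-abelian image. Then $n$ divides $m$, and there are $\eps,\eta\in\{\pm1\}$ and $p,q\in\Z$ such that, up to conjugation,
\[
\varphi(t_i)=\Bigl(\prod_{j\in\Z/m,\ j\equiv i\ (\mathrm{mod}\ n)}t'_{\eta j}\Bigr)^{\eps}(\rho')^{np},\qquad\varphi(\rho)=(\rho')^{\eta+nq}.
\]
\end{corl}

For $m=n$ this is type (2) of Theorem~\ref{thmA}.

\subsection{Results on endomorphisms of $A[B_n]/Z(A[B_n])$}
A bar denotes reduction modulo the center. Types (5) and (6) do not survive in the quotient, so the classification in \cite[Theorem~2.8]{PS2} holds for $n=3,4$ as well.

\begin{corl}\label{corZ}
Let $n\ge3$. Every endomorphism $\phi$ of $\ov{A[B_n]}$ is conjugate to one of the following.
\begin{enumerate}
\item $\phi(\bar\rho)=\bar\rho^{\,\kappa}$ and $\phi(\bar t_i)=\bar g$ for all $i$, where $0\le\kappa<n$ and $\bar g$ commutes with $\bar\rho^{\,\kappa}$.
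\item $\phi(\bar\rho)=\bar\rho^{\,\eta}$ and $\phi(\bar t_i)=\bar t_{\eta i}^{\,\eps}$ for all $i$, where $\eps,\eta\in\{\pm1\}$.
\end{enumerate}
\end{corl}

\section{Preliminaries}\label{sec3}

Let $\ov{\Br}_N$ be the quotient of $\Br_N$ by the boundary twist. A multicurve cuts $\D$ into \emph{pieces}. The \emph{outer piece} is the one containing $\partial\D$. The \emph{holes} of a piece $F$ are the disks bounded by its inner boundary circles. A circle is \emph{interior} to $F$ if it lies in $F$ and is not parallel to a boundary component of $F$. Collapsing each hole to a puncture turns $F$ into a disk with $N'$ punctures, and a braid $f$ preserving $F$ induces an element $f_F\in\ov{\Br}_{N'}$.

We write $\cS(f)$ for the canonical reduction system of $f$, and use the following facts freely.

\begin{thm}[{\cite{BLM}, \cite{Iva}, \cite[Chapter~13]{FM}}]\label{crs}
Let $f,g$ be braids.
\begin{enumerate}
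\item $\cS(f)$ is a multicurve, $\cS(gfg^{-1})=g(\cS(f))$, and $\cS(f^j)=\cS(f)$ for $j\ne0$. It is empty exactly when $f$ is periodic or pseudo-Anosov.
\item A circle with finite $f$-orbit is disjoint from $\cS(f)$. In particular, if $f$ and $g$ commute, then $\cS(f)\cup\cS(g)$ is a multicurve preserved by both.
\item If $F$ is an $f$-invariant piece of an $f$-invariant multicurve, then $\cS(f_F)$ consists of the circles of $\cS(f)$ interior to $F$.
\item If $f$ is a central element times $\prod T_{c_i}^{k_i}$, with distinct disjoint circles $c_i$ and all $k_i\ne0$, then $\cS(f)=\{c_i\}$, and $f$ determines the $k_i$.
\end{enumerate}
\end{thm}

\begin{prop}[\cite{GW,GM}]\label{per}
\begin{enumerate}
\item A periodic element of $\ov{\Br}_N$ is represented by a rotation. If the angle is $2\pi\vartheta$, then the exponent sum is $\vartheta N(N-1)$ modulo $N(N-1)$.
\item A periodic braid is conjugate to a power of $s_1\cdots s_{N-1}$ or of $s_1^2s_2\cdots s_{N-1}$. A periodic element of $A[B_n]$ is a rotation about $p_n$, and is conjugate in $A[B_n]$ to a power of $\rho$.
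\item The centralizer of a pseudo-Anosov braid is abelian. The centralizer of $\gamma_l$ in $\Br_l$ is $\langle\gamma_l\rangle$.
\item If $f^j=g^j$ with $j\ne0$, then the braids $f$ and $g$ are conjugate.
\end{enumerate}
\end{prop}

Commutators have exponent sum $0$, so two braids that commute modulo the center commute. Hence pseudo-Anosov elements of $\ov{\Br}_N$ also have abelian centralizers.

\begin{prop}[{\cite{GW}, \cite[Section~3]{CKM}}]\label{stab}
Let $l\ge3$ and $l\in\{n-1,n\}$. The stabilizer of $d_l$ in $A[B_n]$ is $\Br_l\times Q_l$. Here $Q_l$ is the pure braid group on $n+2-l$ strands, with one strand replaced by $l$ parallel strands.
\end{prop}

An element of $Z_l$ commutes with $T_{d_l}$, and so preserves $d_l$. Therefore $Z_l=\langle\Delta_l^2\rangle\times Q_l$, which gives the formulas of Section~\ref{sec2}.

We quote three classification theorems. Each is combined here with the fact that the automorphisms of a braid group are generated by conjugations and $s_i\mapsto s_i^{-1}$~\cite{DG}.

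\begin{thm}\label{quoted}
Let $f\colon\Br_n\to\Br_N$ be a homomorphism with non-cyclic image.
\begin{enumerate}
\item \textup{(Orevkov \cite[Theorem~1.7]{Ore})} If $n=N=4$ and $f(s_1)\ne f(s_3)$, then $f$ is conjugate to $s_i\mapsto s_i^\eps\Delta_4^{2p}$ for some $\eps\in\{\pm1\}$ and $p\in\Z$.
\item \textup{(Chen--Kordek--Margalit \cite[Theorem~1.1, Corollary~1.2]{CKM})} Let $n\ge5$. Suppose that $N<2n$, or that $N=2n$ and the image fixes a puncture. Then $f(s_i)=H_{e_i}^\eps u$ for a chain $e_1,\dots,e_{n-1}$, a sign $\eps$, and a braid $u$ commuting with every $H_{e_i}$.
\item \textup{(De Pool--Huxford--Minahan--Schillewaert \cite{DHMS})} If $n\ge5$, $N\ge3$ and $f$ is irreducible, then $N=n$. Moreover $f(s_i)=H_{e_i}^\eps$ modulo the center, for a chain $e_1,\dots,e_{n-1}$ and a sign $\eps$.
\end{enumerate}
\end{thm}

For $N=2n$, the list in~\cite{CKM} also contains diagonal, flip diagonal and cabling maps. Under each of them the commutator subgroup fixes no puncture, so the hypothesis in (2) excludes them.

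The next lemma follows the lifting arguments of~\cite{CP,PS2}.

\begin{lem}\label{lift}
Let $G$ be $\Br_N$ with $N\ge3$, or $A[B_m]$ with $m\ge2$. Every homomorphism from $\Br_n$ or $A[B_n]$ to $G/Z(G)$ lifts to $G$.
\end{lem}
\begin{proof}
Generators joined by an edge labeled $3$ are conjugate, so their images have lifts with equal exponent sums. Choose such lifts. Each defining relation then holds up to a central element of exponent sum $0$, and such an element is trivial.
\end{proof}

The last preliminary is a variant of Lin's observation~\cite{Lin} that pure braid groups have no non-trivial perfect subgroups.

\begin{lem}\label{pure}
Let $x,y$ be braids with $xyx=yxy$. Suppose they induce the same permutation, of order $o$ not divisible by $6$. Then $x=y$.
\end{lem}
\begin{proof}
The lower central series $(P_i)$ of the pure braid group has trivial intersection and torsion-free quotients~\cite{FR}. Write $y=wx$ with $w$ pure, and suppose that $w\in P_i\setminus P_{i+1}$. Conjugation by $x$ induces an automorphism $X$ of $P_i/P_{i+1}$, and $X^o=1$ because $x^o$ is pure. The braid relation reads $xwx^{-1}=w\cdot x^2wx^{-2}$, so $X^2-X+1$ kills the class of $w$. The polynomials $X^2-X+1$ and $X^o-1$ are coprime over $\mathbb Q$. Hence this class is torsion, a contradiction.
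\end{proof}

\section{Proofs for endomorphisms and for targets of small rank}\label{sec4}

Let $n\ge3$ and let $\varphi$ be a homomorphism defined on $A[B_n]$. If $\varphi(t_i)$ and $\varphi(t_{i+1})$ commute for some $i$, then they are equal by the braid relation. Conjugating by $\varphi(\rho)$ then shows that all the $\varphi(t_i)$ coincide and commute with $\varphi(\rho)$. Thus
\begin{equation}\label{nonab}
\text{if the image is non-abelian, then $\varphi(t_i)$ and $\varphi(t_{i+1})$ never commute.}
\end{equation}

\begin{lem}\label{close}
Let $\varphi\colon A[B_n]\to\Br_N$ satisfy $\varphi(t_i)=H_{e_i}^\eps u$ for $1\le i\le n-1$, where $(e_i)$ is a chain and $u$ commutes with every $H_{e_i}$. Assume that $n\ge5$, or that $n\ge3$, $\varphi$ is an endomorphism and $e_i=a_i$. Then $\varphi$ is polygonal of degree $1$.
\end{lem}
\begin{proof}
Put $R=\varphi(\rho)$. We first show that $R(e_1)=e_2$. If $n\ge5$, then $R$ conjugates $\varphi(t_1t_3^{-1})^2=T_{\hat e_1}^\eps T_{\hat e_3}^{-\eps}$ to $T_{\hat e_2}^\eps T_{\hat e_4}^{-\eps}$, and Theorem~\ref{crs}(4) applies. In the other case $u\in Z_n$, so $\cS(\varphi(t_i))$ is $\{\hat a_i\}$ or $\{\hat a_i,d_n\}$. As $d_n$ encloses more than two punctures, $R(\hat a_1)=\hat a_2$.

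Now $R\varphi(t_1)R^{-1}=\varphi(t_2)$ shows that $R$ commutes with $u$. Hence $\varphi(t_i)=H_{e_i}^\eps u$ for all $i\in\Z/n$, where $e_i=R^{i-1}(e_1)$, and $u$ commutes with every $H_{e_i}$.

Any two of these $n$ arcs are carried by a power of $R$ to two arcs of the given chain. So, taking geodesic representatives, cyclically consecutive arcs meet exactly in a common endpoint, and the other pairs are disjoint. For $n\ge4$ this makes $\Pi=(e_i)$ a polygon. For $n=3$ the only alternative is three arcs with one common endpoint. That requires four punctures, which is impossible because no $e_i$ ends at $p_3$.

Finally, $u$ and $v=\varrho_\Pi^{-1}R$ fix every side, so they lie in $C(\Pi)$. They commute because $u$ commutes with $R$ and with $\varrho_\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose the image is non-abelian. By \eqref{nonab}, the restriction to $\Br_n$ is non-cyclic. The group $A[B_m]$ lies in $\Br_{m+1}$ and fixes a puncture, so Theorem~\ref{quoted}(2) applies to both kinds of target. Lemma~\ref{close} concludes.
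\end{proof}

\begin{lem}\label{types}
For $n\ge3$, the polygonal endomorphisms of $A[B_n]$ are exactly the conjugates of the maps of types (2) and (3).
\end{lem}
\begin{proof}
The vertices must be $p_0,\dots,p_{n-1}$. Up to the action of $A[B_n]$, such a polygon $\Pi$ is determined by its orientation and by the side on which $p_n$ lies.

If $p_n$ is inside, we may take for $e_i$ the arc of $t_{\eta i}$. Then $C(\Pi)=\langle\Delta_B\rangle$ and $\varrho_\Pi\in\rho^\eta C(\Pi)$. This is type (2).

Suppose $p_n$ is outside, and let $\rho_\eta=t_1^\eta\cdots t_{n-1}^\eta$. The arcs $a_1,\dots,a_{n-1},\rho_\eta(a_{n-1})$ form a polygon inside $d_n$, whose sides are shifted cyclically by $\rho_\eta$. The polygons for $\eta=1$ and $\eta=-1$ are mirror images, so we may take $\Pi$ to be one of them. Then $C(\Pi)=Z_n$ and $\varrho_\Pi\in\rho_\eta Z_n$. This is type (3).
\end{proof}

We now turn to $n=3,4$.

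\begin{lem}\label{local}
Let $j,n\in\{3,4\}$, and let $f\colon\Br_j\to A[B_n]$ satisfy $f(s_1)\ne f(s_2)$. Let $W$ be the permutation group of the punctures induced by the image.
\begin{enumerate}
\item $W$ has a single non-trivial orbit $\Omega$, of size $l\in\{3,4\}$. It acts on $\Omega$ as $\mathfrak S_3$, $\mathfrak A_4$ or $\mathfrak S_4$.
\item Exactly one circle enclosing precisely $\Omega$ is preserved by the image.
\item After a conjugation this circle is $d_l$, and $f(s_i)=f_1(s_i)w$ for all $i$. Here $w\in Q_l$, and $f_1\colon\Br_j\to\Br_l$ is a homomorphism with $f_1(\Delta_j^2)$ periodic.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\mathfrak S_4$ has no element of order divisible by $6$. By Lemma~\ref{pure}, $f(s_1)$ and $f(s_2)$ induce different permutations, and these do not commute. So $W$ is a non-abelian subgroup of $\mathfrak S_4$ with cyclic abelianization. This gives (1). Note that $W$ has trivial center and is primitive on $\Omega$.

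The group $\Br_j$ is generated by $\beta=\gamma_j$ and an element $\alpha$ with $\alpha^2=\Delta_3^2$ if $j=3$, or $\alpha^4=\Delta_4^2$ if $j=4$. (Take $\alpha=\Delta_3$ or $\alpha=s_1s_2s_3$.) The braid $\zeta=f(\Delta_j^2)$ is central in the image, hence pure. Since $W$ is not cyclic, $f(\beta)$ induces a permutation of order $3$, and $f(\alpha)$ one of order $2$ or $4$. So one of them acts non-trivially on $\Omega$ with a fixed point in $\Omega$: this is $f(\alpha)$ if $l=3$, and $f(\beta)$ if $l=4$.

The image preserves $\cS(\zeta)$. Let $T$ be the set of punctures enclosed by a circle of $\cS(\zeta)$. Each $W$-translate of $T$ is equal to or disjoint from $T$. If $T$ contains a puncture outside $\Omega$, it is therefore $W$-invariant. Otherwise $T=\Omega$, by primitivity. Disjoint circles enclosing the same punctures are isotopic, so every circle of $\cS(\zeta)$ is fixed by the image. Moreover $\Omega$ lies in a single piece $F$ of $\cS(\zeta)$.

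Collapse all boundary components of $F$ to marked points. We get a sphere on which the image acts through a non-abelian group, fixing every marked point outside $\Omega$. The class $\zeta_F$ is central in this group, so it is not pseudo-Anosov. Hence it is periodic, and $f(\alpha)_F$ and $f(\beta)_F$ are rotations.

A non-trivial rotation has only two fixed points, and one of our two rotations already fixes a point of $\Omega$. So there is only one marked point outside $\Omega$. Thus $F$ is a disk whose punctures are exactly $\Omega$. As $p_n\notin\Omega$, its boundary is a circle of $\cS(\zeta)$. Any invariant circle is disjoint from $\cS(\zeta)$, so (2) follows.

Conjugate so that this circle is $d_l$, and write $f=(f_1,f_2)$ according to Proposition~\ref{stab}. By Lemma~\ref{pure}, all the $f_2(s_i)$ are equal. The element $f_1(\Delta_j^2)$ represents $\zeta_F$, so it is periodic.
\end{proof}

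\begin{lem}\label{three}
Let $n\in\{3,4\}$, and let $f\colon\Br_3\to A[B_n]$ satisfy $f(s_1)\ne f(s_2)$. After a conjugation, $f(s_i)=\theta_{l,\eps,g}(s_i)\,u$ with $3\le l\le n$ and $u\in Z_l$. The centralizer of the image is then the centralizer of $u$ in $Z_l$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{local}. The braid $f_1(\gamma_3)$ is periodic, with a permutation of order $3$. By Proposition~\ref{per}(2) it is conjugate to $\gamma_l^k$ with $3\nmid k$. Then $f_1(\Delta_3)^2=\Delta_l^{2k}$, so after a conjugation in $\Br_l$ we have $f_1(\Delta_3)=\Delta_l^k$. This braid is not pure, so $k$ is odd. Write $k=\eps+6p$. Then $f_1(s_i)=\theta_{l,\eps,g}(s_i)\Delta_l^{2p}$ for some $g$, and we put $u=\Delta_l^{2p}w$.

Let $h$ centralize the image. By Lemma~\ref{local}(2) it preserves $d_l$, so $h=h_1h_2$ with $h_1\in\Br_l$ and $h_2\in Q_l$. Since $h_1$ commutes with $g\gamma_lg^{-1}$, we have $h_1=g\gamma_l^ig^{-1}$ for some $i$. Its permutation is central in $W$, hence trivial, so $3\mid i$. Thus $h\in Z_l$, and $h$ commutes with $u$. The converse is clear.
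\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The endomorphisms with abelian image are those of type (1). Let $\varphi$ have non-abelian image.

\smallskip\noindent\emph{Case $n\ge5$.} Apply Theorem~\ref{thmB} and Lemma~\ref{types}. This recovers \cite[Theorem~2.1]{PS2}.

\smallskip\noindent\emph{Case $n=2$.} We have $A[B_2]=\langle r_1,\rho\mid r_1\rho^2=\rho^2r_1\rangle$, so the formulas of type (4) define endomorphisms. The quotient by the center is $\Z*\Z/2$, in which non-trivial elements have cyclic centralizers. The image of $\varphi$ is non-abelian, so it is not cyclic modulo the center. It commutes with $\varphi(\rho)^2$, so $\varphi(\rho)^2$ is central, while $\varphi(\rho)$ is not. All involutions of $\Z*\Z/2$ are conjugate to $\bar\rho$. Hence $\varphi$ is conjugate to a map of type (4).

\smallskip\noindent\emph{Case $n=4$.} Suppose first that $\varphi(r_1)=\varphi(r_3)$. Then $\varphi(r_4)$ commutes with $\varphi(r_1)$ and $\varphi(r_2)$, and Lemma~\ref{three} gives type (6). Conversely, the formulas of type (6) visibly satisfy the defining relations.

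Suppose next that $\varphi(r_1)\ne\varphi(r_3)$. Apply Lemma~\ref{local} to the restriction of $\varphi$ to $\Br_4$. Then $f_1(s_1)\ne f_1(s_3)$. Regard $f_1$ as an endomorphism of $\Br_4\supseteq\Br_l$. By Theorem~\ref{quoted}(1) it is conjugate to $s_i\mapsto s_i^\eps\Delta_4^{2p}$. It is therefore transitive on four punctures, so $l=4$. Thus, up to conjugation, $\varphi(t_i)=t_i^\eps u$ for $i=1,2,3$, with $u\in Z_4$. Lemmas~\ref{close} and~\ref{types} give type (2) or (3).

\smallskip\noindent\emph{Case $n=3$.} The assignment $r_1\mapsto s_1$, $r_2\mapsto s_2$, $r_3\mapsto s_1^\nu$ defines a homomorphism to $\Br_3$ for $\nu\in\{0,2\}$. So the formulas of type (5) define endomorphisms. By Lemma~\ref{three} we may assume that $\varphi(r_i)=\theta(s_i)u$ for $i=1,2$, with $\theta=\theta_{3,\eps,g}$ and $u\in Z_3$. There are two subcases.

(a) \emph{$\varphi(r_3)$ preserves $d_3$.} The stabilizer of $d_3$ modulo $Z_3$ is $\ov{\Br}_3\simeq\Z/2*\Z/3$. In this group, commutation is an equivalence relation on the non-trivial elements. Let $x,y,w$ be the images there of $\varphi(r_1),\varphi(r_2),\varphi(r_3)$. Then $x$ and $y$ do not commute, $xyx=yxy$ has order $2$, $w$ commutes with $x$, and $(yw)^2=(wy)^2$. To obtain type (5), we must show that $w\in\{1,x^2\}$.

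Assume $w\ne1$. Then $w$ does not commute with $y$. The element $(yw)^2$ commutes with both $y$ and $w$, so it is trivial. Also $\iota=yx^2$ is conjugate to $xyx$, so $\iota^2=1$. Hence $\iota$ conjugates $c=x^{-2}w=\iota^{-1}(yw)$ to its inverse. Suppose $c\ne1$. Both $x$ and $\iota x\iota^{-1}$ commute with $c$, so they commute with each other. But $\iota x\iota^{-1}=yxy^{-1}=x^{-1}yx$, so $x$ commutes with $y$, a contradiction. Thus $w=x^2$.

(b) \emph{$\varphi(r_3)$ does not preserve $d_3$.} Since $\varphi(r_3)$ preserves $\cS(\varphi(r_1))$ and fixes $p_3$, we have $d_3\notin\cS(\varphi(r_1))$. Write $\varphi(r_i)=x_i\Delta_B^q$ with $x_i\in\Br_3$, for $i=1,2$. If $x_1\ne1$ were periodic or pseudo-Anosov in $\Br_3$, then $d_3$ would belong to $\cS(\varphi(r_1))$. So $x_1=H^j\Delta_3^{2p}$ for a half-twist $H$ and some $j\ne0$, and Theorem~\ref{crs}(4) forces $p=0$. As $x_2$ is conjugate to $x_1$ in $\Br_3$, we have $x_2=(H')^j$ for a half-twist $H'$.

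Under the standard surjection $\Br_3\to\mathrm{SL}_2(\Z)$, the half-twists $H$ and $H'$ become transvections along primitive vectors. Let $D$ be the determinant of these two vectors. Then $x_1x_2$ has trace $2-j^2D^2$. It has order $3$ modulo the center, so this trace is $\pm1$. Hence $j=\pm1$ and $D=\pm1$. So the pair $(H,H')$ is conjugate to $(s_1,s_2)$ in $\mathrm{SL}_2(\Z)$. The kernel of the surjection is central and the exponent sums agree, so the pairs are conjugate in $\Br_3$. Lemmas~\ref{close} and~\ref{types} now give type (2) or (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
Let $\varphi,\varphi'$ be conjugate, with parameters $(l,\eps,g)$ and $(l',\eps',g')$. Apply Lemma~\ref{local} to their restrictions to $\Br_3$. It shows that $l=l'$ and that the conjugating element preserves $d_l$. Let $h$ be the component of that element in $\Br_l$.

The components of $\varphi(\Delta_3)$ and $\varphi'(\Delta_3)$ in $\Br_l$ have the form $\Delta_l^{\eps+6p}$ and $\Delta_l^{\eps'+6p'}$. Exponent sums give $\eps=\eps'$ and $p=p'$, so $h$ commutes with $\Delta_l$. Comparing the images of $\gamma_3$, we see that $(g')^{-1}hg$ commutes with $\gamma_l$, and so lies in $\langle\gamma_l\rangle$.

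The conjugates $s_1^j\Delta_ls_1^{-j}=s_1^js_{l-1}^{-j}\Delta_l$ are pairwise distinct, so $Z_{\Br_l}(\Delta_l)$ has infinite index. Since $\gamma_l^3$ is central, there are infinitely many double cosets.
\end{proof}

\section{Proofs for irreducible homomorphisms}\label{sec5}

We show that the largest circles in the reduction systems of the $\varphi(t_i)$ fit together into polygons. Lemmas~\ref{outer} and~\ref{distant} are close in spirit to the use of exterior parts and maximal curves in~\cite{DHMS}. The passage to the elements $t_jt_0^{-1}$ is a known device; see the proof of \cite[Corollary~1.3]{CKM}.

Let $O(f)$ denote the outer piece of $\cS(f)$.

\begin{lem}\label{agree}
Let $f,g$ be conjugate commuting braids such that $f_{O(f)}$ is periodic. Let $O$ be the outer piece of $\cS(f)\cup\cS(g)$. Then $f_O=g_O$.
\end{lem}
\begin{proof}
Represent $f_{O(f)}$ by a rotation, and choose an invariant hyperbolic metric. The rotation permutes the geodesic representatives of the circles of $\cS(g)$ interior to $O(f)$. So $f_O$ is periodic, with the same angle as $f_{O(f)}$. The same holds for $g$, and the two angles agree because $f$ and $g$ are conjugate. As $f_O$ and $g_O$ commute, $f_Og_O^{-1}$ is periodic. By Proposition~\ref{per}(1) its angle is $0$, so it is trivial.
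\end{proof}

From now on $n\ge7$, and $\varphi\colon A[B_n]\to\Br_N$ is irreducible with non-abelian image. Put
\[
x_i=\varphi(t_i),\qquad R=\varphi(\rho),\qquad\cS_i=\cS(x_i),\qquad O_i=O(x_i).
\]
Call $i,j\in\Z/n$ \emph{distant} if $i-j\notin\{0,\pm1\}$. The graph of distant pairs is connected.

\begin{lem}\label{outer}
Each $\cS_i$ is non-empty, and $x_i$ is periodic on $O_i$.
\end{lem}
\begin{proof}
The $x_i$ are conjugate, so they are all periodic or all pseudo-Anosov on their outer pieces.

Suppose they are pseudo-Anosov there. For distant $i,j$, the circles of $\cS_j$ have finite $x_i$-orbits, so none is interior to $O_i$. Hence $O_i\subseteq O_j$, and by symmetry $O_i=O_j$. So all the $O_i$ coincide, and this piece is preserved by every $x_i$ and by $R$. By irreducibility it is all of $\D$, so $x_0$ is pseudo-Anosov. Its centralizer is abelian and contains $x_2$ and $x_3$, contradicting \eqref{nonab}.

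Thus $x_i$ is periodic on $O_i$. If the $\cS_i$ were empty, Lemma~\ref{agree} would give $x_0=x_2$ modulo the center. Then $x_3$ would commute with $x_2$, again contradicting \eqref{nonab}.
\end{proof}

Let $\lambda$ be the largest number of punctures enclosed by a circle of $\cS_i$; it does not depend on $i$. Let $\cL_i$ be the set of circles of $\cS_i$ enclosing $\lambda$ punctures. Call a circle \emph{large} if it encloses at least $\lambda$ punctures. A large circle is never strictly enclosed by a circle of any $\cS_i$. So Lemma~\ref{agree} gives:
\begin{equation}\label{star}
\text{if $i,j$ are distant and $c$ is large and disjoint from $\cS_i\cup\cS_j$, then $x_i(c)=x_j(c)$.}
\end{equation}

\begin{lem}\label{distant}
If $i,j$ are distant, then $\cL_i\cap\cL_j=\varnothing$. Hence the circles of $\cL_i\cup\cL_j$ bound pairwise disjoint disks.
\end{lem}
\begin{proof}
Let $\Lambda$ be the set of circles in $\bigcup_i\cL_i$ that are disjoint from every $\cS_j$. It is an $R$-invariant multicurve. Let $c\in\Lambda\cap\cL_i$. By \eqref{star} and connectivity, the circle $c'=x_j(c)$ does not depend on $j$. For each $j$ it is disjoint from $x_j(\cS_j)=\cS_j$, and $c'=x_i(c)\in\cL_i$. So $c'\in\Lambda$. Thus $\Lambda$ is invariant under the image, and $\Lambda=\varnothing$.

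Let $3\le j\le n-3$. Every $x_i$ commutes with $x_0$ or with $x_j$, so $\cL_0\cap\cL_j\subseteq\Lambda$ is empty. The element $x_2x_3$ commutes with $x_0$ and conjugates $x_2$ to $x_3$, so $\cL_0\cap\cL_2$ is empty too. Applying powers of $R$ gives all distant pairs. Finally, distinct disjoint circles enclosing the same number of punctures are not nested.
\end{proof}

For $2\le j\le n-2$ put $y_j=x_jx_0^{-1}$, and let $K=\langle y_2,\dots,y_{n-2}\rangle$. The $y_j$ satisfy the relations of $\Br_{n-2}$, and $K$ commutes with $x_0$. For $2\le i,j\le n-2$, some element of $K$ conjugates $x_i$ to $x_j$, and hence carries $\cL_i$ to $\cL_j$.

Let $\cF$ consist of the inner boundary circles of $O_0$, together with a maximal $K$-invariant multicurve of circles interior to $O_0$. Fix $M>0$ such that $x_0^M$ induces the identity on $O_0$.

\begin{lem}\label{active}
Let $2\le i\le n-2$. Every circle of $\cL_i$ is interior to a $K$-invariant piece $F$ of $\cF$ with the following properties.
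\begin{enumerate}
\item The holes and punctures of $F$ can be listed as $V_1,\dots,V_{n-2}$, and each contains $\lambda/2$ punctures of $\D$.
\item After collapsing the holes, there are a sign $\eps$ and a chain $e_2,\dots,e_{n-2}$, with $e_j$ joining $V_{j-1}$ to $V_j$, such that $(y_j)_F=H_{e_j}^\eps$ and $(x_j^M)_F=H_{e_j}^{\eps M}$.
\item For $2\le j\le n-2$, the circle $\hat e_j$ belongs to $\cL_j$, and it is the only circle of $\cS_j$ interior to $F$.
\end{enumerate}
\end{lem}
We call such a piece \emph{active}.
\begin{proof}
Let $2\le j\le n-2$. A circle of $\cF$ has finite orbit under the commuting elements $x_0$ and $y_j$, hence under $x_j$. So it is disjoint from $\cS_0$ and from $\cS_j$. By \eqref{star}, every large circle of $\cF$ is fixed by $K$.

It suffices to treat a circle $c\in\cL_2$. If $c$ belonged to $\cF$, it would be fixed by $K$ and so would lie in $\cL_4$, contradicting Lemma~\ref{distant}. Also $c$ is large, so it does not lie in a hole of $O_0$. Hence $c$ is interior to a piece $F\subseteq O_0$ of $\cF$. The outer boundary of $F$ is $\partial\D$ or a large circle of $\cF$. So $F$ is $K$-invariant.

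Since $x_0^M$ induces the identity on $F$, we have $(x_j^M)_F=(y_j)_F^M$. By Theorem~\ref{crs}, $\cS((y_j)_F)$ is the set of circles of $\cS_j$ interior to $F$. In particular $c$ belongs to $\cS((y_2)_F)$ but not to $\cS((y_4)_F)$, so $(y_2)_F\ne(y_4)_F$.

The action of $K$ on $F$ gives a homomorphism $\Br_{n-2}\to\ov{\Br}_{N'}$, with $N'\ge3$ because $F$ has an interior circle. Lift it to $\Br_{N'}$ by Lemma~\ref{lift}. The lift has non-cyclic image, and it is irreducible by the maximality of $\cF$. As $n-2\ge5$, Theorem~\ref{quoted}(3) gives $N'=n-2$ and property (2).

It follows that $\hat e_j$ is the only circle of $\cS_j$ interior to $F$. So $c=\hat e_2$, and its $K$-translates $\hat e_j$ lie in $\cL_j$. Finally, $K$ permutes the $V_j$ transitively, and $c$ encloses exactly two of them. So each contains $\lambda/2$ punctures.
\end{proof}

\begin{lem}\label{two}
We have $\lambda=2$.
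\end{lem}
\begin{proof}
Suppose $\lambda>2$, so that the $V_j$ are holes. Let $i\in\{2,3,4\}$, and suppose $c\in\cL_i$ crosses $c'\in\cL_{i+1}$. Since $i+1\le n-2$, both circles lie in the same active piece, and $(c,c')=(\hat e_i,\hat e_{i+1})$. In minimal position, the disks they bound intersect in a disk whose boundary is isotopic to $\partial V_i$.

Applying powers of $R$, we see that for every $i\in\Z/n$ each crossing pair in $\cL_i\times\cL_{i+1}$ determines a circle in this way. Let $\cE_i$ be the set of these circles, and let $\cE=\bigcup_i\cE_i$. The set $\cE_i$ depends only on the pair $(\cL_i,\cL_{i+1})$, and $R(\cE_i)=\cE_{i+1}$.

The set $\cE$ is a non-empty multicurve. Indeed, distinct circles of $\cE_i$ lie in the disks of distinct circles of $\cL_i$. For $i\ne j$, there are distant indices $i'\in\{i,i+1\}$ and $j'\in\{j,j+1\}$. Then $\cE_i$ lies in the disks of $\cL_{i'}$ and $\cE_j$ lies in those of $\cL_{j'}$, and Lemma~\ref{distant} applies.

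We claim that $x_j(\cE_3)\subseteq\cE$ for all $j$. If $j\notin\{2,3,4,5\}$, then $x_j$ commutes with $x_3$ and $x_4$, so it preserves $\cE_3$. By Lemma~\ref{active}(2),
\[
y_2(\cE_3)=y_5(\cE_3)=\cE_3,\qquad y_3(\cE_3)=\cE_2,\qquad y_4(\cE_3)=\cE_4 .
\]
Moreover $x_0$ commutes with $x_2,\dots,x_5$, so it preserves $\cE_2$, $\cE_3$ and $\cE_4$. Since $x_j=x_0y_j$, the claim follows. Conjugating by powers of $R$, we find that every $x_j$ preserves $\cE$. So does $R$, which contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\varphi$ be as above. By Lemma~\ref{two}, $\cS_i=\cL_i=\{\hat e\mid e\in E_i\}$ for a set $E_i$ of disjoint arcs. Arcs with distant indices are disjoint, by Lemma~\ref{distant}. By Lemma~\ref{active}, each arc of $E_3$ meets exactly one arc of $E_2$ and one arc of $E_4$, and it does so only at its two endpoints, one for each. Applying $R$, the same holds for every index. So the union of all these arcs is a disjoint union of polygons, along each of which the index increases by $1$ modulo $n$ from one side to the next.

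The braid $x_i^M$ induces the identity on $O_i$. So it is a central element $z$ times a product of powers of the $H_e$, $e\in E_i$, and $z$ does not depend on $i$. By Lemma~\ref{active}(2), transported by $R$,
\[
x_i^M=z\,h_i^M,\qquad\text{where}\quad h_i=\prod_{e\in E_i}H_e^{\eps(e)},\quad\eps(e)\in\{\pm1\}.
\]
The sign $\eps(e)$ is the same for consecutive sides, so it is constant on each polygon. By Theorem~\ref{crs}(4), any braid conjugating $x_i$ to $x_j$ conjugates $h_i$ to $h_j$. In particular $h_i$ commutes with the centralizer of $x_i$.

Put $u_i=h_i^{-1}x_i$, so that $u_i^M=z$. For distant $i,j$, the elements $x_i,h_i,x_j,h_j$ commute pairwise, so $(u_iu_j^{-1})^M=1$. Braid groups are torsion-free, hence $u_i=u_j$. By connectivity, all the $u_i$ equal a single element $u$. It commutes with $R$ and with every $h_i$, so it preserves every $E_i$.

Take a regular neighborhood of the union of the polygons. Each $h_i$ is supported in it, and $u$ and $R$ preserve it. So those of its boundary components that are circles form an invariant multicurve, which must be empty. The outer boundary component around any polygon encloses at least $n$ punctures, so it encloses all of them. Hence there is a single polygon $\Pi$, with no puncture outside it. Its inner boundary component encloses at most one puncture.

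Number the sides of $\Pi$ so that $e_j\in E_j$. Then $u$ shifts the sides by a multiple of $n$, and $R$ shifts them by an amount congruent to $1$ modulo $n$. So $u$ and $v=\varrho_\Pi^{-1}R$ lie in $\langle\varrho_\Pi^n\rangle\,C(\Pi)$. Here $C(\Pi)$ is the center, so $u$ and $v$ commute. Thus $\varphi$ has the form \eqref{poly}.

Conversely, let $\varphi$ be given by \eqref{poly} for such a polygon. Its image is non-abelian because $\varphi(t_1)\ne\varphi(t_2)$. The element $u$ is periodic, so $\cS(\varphi(t_i))=\{\hat e_j\mid j\equiv i\}$. A circle of an invariant multicurve would therefore be disjoint from every $\hat e_j$, and hence from $\Pi$. But the complement of $\Pi$ contains no circle. So $\varphi$ is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The puncture $p_m$ is not a vertex, so by Theorem~\ref{thmC} it lies inside $\Pi$, and $m=kn$. After a conjugation in $A[B_m]$, the side $e_j$ is the arc of $t'_{\eta j}$. Then $C(\Pi)=\langle(\rho')^m\rangle$ and $\varrho_\Pi\in(\rho')^\eta C(\Pi)$. So $\langle\varrho_\Pi^n\rangle\,C(\Pi)=\langle(\rho')^n\rangle$, and \eqref{poly} becomes the stated formula.
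\end{proof}

\section{Proofs for endomorphisms of $A[B_n]/Z(A[B_n])$}\label{sec6}

\begin{proof}[Proof of Corollary~\ref{corZ}]
By Lemma~\ref{lift}, $\phi$ is induced by an endomorphism $\varphi$ of $A[B_n]$. Then $\varphi(\rho)^n$ is central, so $\varphi(\rho)$ is periodic. If $\varphi$ has type (1), Proposition~\ref{per}(2) gives the first case. If it has type (2), we get the second.

In types (3), (5) and (6) the image is non-abelian and preserves a circle $d_l$, which does not enclose $p_n$. A non-trivial rotation about $p_n$ preserves no such circle, since the disk it bounds would contain a fixed point. So $\varphi(\rho)$ is central. Then $\varphi(t_1)=\varphi(t_2)$, contradicting \eqref{nonab}.
\end{proof}

\section{Additional remarks}\label{sec7}

\begin{rem}
The group $A[B_n]$ is the fundamental group of the space of $n$-point subsets $X\subset\mathbb C^*$. Consider the maps sending $X$ to $\{z\mid z^k\in X\}$ and to $\{z\mid z^k\in X\}\cup\{0\}$. They induce polygonal homomorphisms of degree $k$ to $\Br_{kn}$ and to $\Br_{kn+1}$. Theorem~\ref{thmC} says that every irreducible homomorphism with non-abelian image is obtained from one of these by choosing the sign and the orientation, and by multiplying by lifts of deck transformations.
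\end{rem}

\begin{rem}
The bounds in Theorem~\ref{thmB} are sharp. There are polygonal homomorphisms of degree $2$ to $\Br_{2n}$ and to $A[B_{2n}]$. They are not of degree $1$, because they send $t_1t_2^{-1}$ to a braid that moves six punctures. For $n=4$, the map $r_1,r_3\mapsto s_1$, $r_2\mapsto s_2$, $r_4\mapsto1$ onto $\Br_3$ is irreducible and not polygonal. So Theorems~\ref{thmB} and~\ref{thmC} both fail for $n=4$.
\end{rem}

\section{Some open questions}\label{sec8}

Theorem~\ref{thmA} settles the endomorphism problem in type $B_n$ from the list in \cite[Section~7]{PS2}. Another problem on that list, the automorphism group of $A[D_5]$, is treated in~\cite{PS3}. Our results for different ranks leave two questions.

The proof of Theorem~\ref{thmC} applies Theorem~\ref{quoted}(3) to $\Br_{n-2}$, and so does not cover $n=5,6$.

\begin{problem}
Does Theorem~\ref{thmC} hold for $n=5$ and $n=6$?
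\end{problem}

\begin{problem}
Classify the reducible homomorphisms $A[B_n]\to A[B_m]$ for $m\ge2n$.
\end{problem}

\end{document}
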